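\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\GEN}[1]{\langle #1\rangle}

\title[The Subgroup Normalizer Problem]{The Subgroup Normalizer Problem for integral group rings: a classification and counterexamples of odd order}
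\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a subgroup of a finite group $G$. The Subgroup Normalizer Problem asks whether every unit of the integral group ring $\Z G$ which normalizes $H$ acts on $H$ in the same way as some element of $G$. The answer is known to be positive if $H$ is cyclic or a $p$-group, and if $H=G$ has odd order.

We determine the finite groups $H$ for which the answer is positive in every finite group containing $H$. They are the groups which are cyclic modulo a normal $p$-subgroup and the groups without outer automorphisms. Every other solvable group gives a counterexample inside a solvable group. We obtain the corresponding classification for groups of odd order, and show in particular that Krempa's theorem on the normalizer of a group of odd order does not extend to its abelian subgroups. The problem also has a negative solution for all sufficiently large symmetric and alternating groups.
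\end{abstract}

\maketitle

\section{Introduction}

A classical question on the unit group $\U(\Z G)$ of an integral group ring is the following.

\medskip
\noindent\textbf{Normalizer Problem:} \cite{JM87}, \cite[Problem~43]{Seh93}
Let $G$ be a finite group. Is every unit of $\Z G$ normalizing $G$ the product of an element of $G$ and a central unit?
\medskip

The answer is positive for nilpotent groups by a lemma of Coleman \cite{Col64}, for groups of odd order by an argument of Krempa, and for groups with a normal Sylow $2$-subgroup by work of Jackowski and Marciniak (see \cite{JM87} for the last two results). Roggenkamp and Zimmermann showed that it becomes negative over suitable larger coefficient rings \cite{RZ95}. Finally Hertweck found a counterexample over $\Z$, necessarily of even order, and used it to solve the Isomorphism Problem for integral group rings \cite{Her01}.

Coleman's lemma is really a statement about the $p$-subgroups of an arbitrary group. It is therefore natural to consider all the subgroups of $G$, as B\"achle did in \cite{Bac16}.

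\medskip
\noindent\textbf{Subgroup Normalizer Problem:}
Let $H$ be a subgroup of a finite group $G$. Is
\[\Nor_{\U(\Z G)}(H)=\Nor_G(H)\,\Cen_{\U(\Z G)}(H)\,?\]

If equality holds we say that the problem has a \emph{positive solution for $H$ in $G$}. Let $\Aut_G(H)$ and $\Aut_{\Z G}(H)$ be the groups of automorphisms of $H$ induced by conjugation with elements of $G$ and of $\U(\Z G)$, respectively. A positive solution means that these two groups coincide.

Whatever $G$ is, the solution is positive if $H$ is a $p$-group \cite{Col64} or cyclic \cite{Bac16}. B\"achle also proved that it is positive for all the subgroups of nilpotent groups, of dihedral groups and of groups with cyclic Sylow subgroups. These results leave open which groups $H$ always behave well, even among the abelian groups. They also leave open whether Krempa's theorem holds for subgroups. We know of no earlier negative solution with $H$ nilpotent or with $G$ of odd order.

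In this paper we answer both questions. A finite group is \emph{$p$-hypoelementary} if it has a normal $p$-subgroup with cyclic quotient of order prime to $p$. It is \emph{hypoelementary} if this happens for some prime $p$.

\begin{theorem}\label{Classification}
Let $H$ be a finite group.
\begin{enumerate}
\item The Subgroup Normalizer Problem has a positive solution for $H$ in every finite group containing it if and only if $H$ is hypoelementary or $\Out(H)=1$. If $H$ is solvable and satisfies neither condition, then the solution is negative in some finite solvable group.
\item Assume that $H$ has odd order. The Subgroup Normalizer Problem has a positive solution for $H$ in every group of odd order containing it if and only if $H$ is hypoelementary or $\Out(H)$ is a $2$-group.
\end{enumerate}
\end{theorem}

For instance, the smallest group $H$ admitting a negative solution is the dihedral group of order $12$. For nilpotent groups the condition is the one found by Cliff and Weiss for finite groups of matrices over integral group rings \cite{CW00}.

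\begin{corollary}\label{Nilpotent}
The Subgroup Normalizer Problem has a positive solution for a finite nilpotent group $H$ in every finite group containing it if and only if $H$ has at most one non-cyclic Sylow subgroup. If $H$ has odd order and two non-cyclic Sylow subgroups, then the solution is negative in some group of odd order.
\end{corollary}

The negative solutions come from the next theorem. Its case $A=\Inn(H)$, $B=\Aut(H)$ shows that the units can induce every automorphism of $H$ while $G$ induces only the inner ones.

\begin{theorem}\label{Realization}
Let $H$ be a finite group which is not hypoelementary and let $\Inn(H)\le A\le B\le \Aut(H)$. Then $H$ is a subgroup of a finite group $G$ such that
\[\Aut_G(H)=A \quad\text{and}\quad B\le \Aut_{\Z G}(H).\]
If $H$ and $B$ are solvable then so is $G$, and if they have odd order then so has $G$.
\end{theorem}

The same construction decides when conjugacy of subgroups by units implies conjugacy in the group (Corollary~\ref{Subgroups}). It also gives negative solutions in all large symmetric and alternating groups (Corollary~\ref{Symmetric}). An explicit counterexample of odd order with $H$ abelian is given in Example~\ref{OddExample}.

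We study when two homomorphisms $H\to G$ are conjugate by a unit. Over the $p$-adic integers this is decided by Conlon's theorem (Section~\ref{SecLocal}). The difficulty is to pass to $\Z$, where the obstruction lies in a class group. Obstructions of this kind appear in \cite{RZ95,Her01}, in Scott's work on isomorphic permutation lattices \cite{Sco93}, and in the counterexample of Eisele and Margolis to the Zassenhaus Conjecture \cite{EM18}. We do not compute any class group. Instead we show in Section~\ref{SecWreath} that, in a wreath product $G\wr C_n$, the obstruction is a sum of contributions of the $n$ coordinates and does not depend on their order. Thus units realize all permutations of the coordinates, whereas group elements realize only rotations. The locally conjugate homomorphisms needed as input are built in Section~\ref{SecConstruction}. There we tie several actions together over a common cyclic group, as Margolis and del R\'io did for two actions in \cite[Section~5.1]{MdR17}.

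\section{Conjugating homomorphisms by units}\label{SecLocal}

\subsection{Notation and preliminaries}

All groups other than unit groups are finite. We write $C_n$ for a cyclic group of order $n$ and $\Z_p$ for the ring of $p$-adic integers. Maps are composed from right to left.

Let $\alpha,\beta:H\to G$ be homomorphisms and $R$ a commutative ring. We say that $\alpha$ and $\beta$ are \emph{conjugate in $RG$} if there is a unit $u\in RG$ with $\beta(h)=u^{-1}\alpha(h)u$ for all $h\in H$. If $u$ can be taken in $G$ we write $\alpha\sim\beta$. For an embedding $\iota:H\to G$, identify $H$ with its image. Then $\sigma\in\Aut(H)$ belongs to $\Aut_G(H)$ if and only if $\iota\sigma\sim\iota$, and it belongs to $\Aut_{\Z G}(H)$ if and only if $\iota\sigma$ and $\iota$ are conjugate in $\Z G$.

Let $E$ be a group. Two $\Z E$-lattices $M$ and $N$ are in the same \emph{genus} if $\Z_p\otimes M\cong\Z_p\otimes N$ for all primes $p$. We call $M$ an \emph{Eichler lattice} if no simple component of $\End_{\Q E}(\Q\otimes M)$ is a totally definite quaternion algebra.

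We need three results from integral representation theory. The first is Conlon's theorem \cite[\S81B]{CR87}, the second is Roiter's lemma \cite[(31.6)]{CR81}, and the third is Jacobinski's cancellation theorem \cite{Jac68}, \cite[\S51]{CR87}.

\begin{proposition}\label{Facts}
Let $E$ be a finite group.
\begin{enumerate}
\item\label{Conlon} For finite $E$-sets $X$ and $Y$ we have $\Z_pX\cong\Z_pY$ if and only if every $p$-hypoelementary subgroup of $E$ has the same number of fixed points on $X$ and on $Y$.
\item\label{Roiter} If $M$ and $N$ are $\Z E$-lattices in the same genus and $m$ is a positive integer, then there is an injective homomorphism $N\to M$ whose cokernel is finite of order prime to $m$.
\item\label{Jacobinski} Let $M$ be an Eichler lattice and $X$ a direct sum of lattices in the genus of $M$. If $M\oplus X\cong N\oplus X$ then $M\cong N$.
\end{enumerate}
\end{proposition}

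Given $\alpha:H\to G$, let $X_\alpha$ be the set $G$ with the action of $G\times H$ defined by
\[(g,h)\cdot x=g\,x\,\alpha(h)^{-1},\]
and put $M_\alpha=\Z X_\alpha$. This is the usual double action module, cf.\ \cite[Section~38]{Seh93}. The isomorphisms of left $RG$-modules $RX_\alpha\to RX_\beta$ are the right multiplications by units $u$ of $RG$. Such a map commutes with $H$ exactly when $\alpha(h)u=u\beta(h)$ for all $h\in H$. Hence
\begin{equation}\label{DoubleAction}
\alpha \text{ and } \beta \text{ are conjugate in } RG \iff R\otimes M_\alpha\cong R\otimes M_\beta .
\end{equation}

Let $T$ be a group of permutations of a finite set $I$ and let $G\wr T=G^I\rtimes T$. In $G\wr C_n$ the cyclic group acts on $\{1,\dots,n\}$ by rotations. A family $(\alpha_i)_{i\in I}$ of homomorphisms $H\to G$ will be regarded as a homomorphism $H\to G^I\le G\wr T$.

\begin{lemma}\label{Tuples}
Let $(\alpha_i)_{i\in I}$ and $(\beta_i)_{i\in I}$ be two families of homomorphisms $H\to G$.
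\begin{enumerate}
\item\label{TuplesGroup} They are conjugate in $G\wr T$ if and only if there is $t\in T$ such that $\beta_i\sim\alpha_{t(i)}$ for all $i\in I$.
\item\label{TuplesRing} If there is $t\in T$ such that $\beta_i$ and $\alpha_{t(i)}$ are conjugate in $\Z G$ for all $i\in I$, then the families are conjugate in $\Z[G\wr T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $T$ permutes the entries of a family and conjugation by $G^I$ conjugates each entry separately. This gives (1). For (2) use in addition that $\Z[G^I]=\bigotimes_{i\in I}\Z G$ and that a tensor product of units is a unit.
\end{proof}

\subsection{Local conjugacy}

\begin{definition}
Two homomorphisms $\alpha,\beta:H\to G$ are \emph{locally conjugate} if $\alpha|_L\sim\beta|_L$ for every hypoelementary subgroup $L$ of $H$.
\end{definition}

Cyclic groups are hypoelementary, so in this situation $\chi\alpha=\chi\beta$ for every character $\chi$ of $G$.

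\begin{proposition}\label{Local}
Two homomorphisms $\alpha,\beta:H\to G$ are locally conjugate if and only if $M_\alpha$ and $M_\beta$ are in the same genus. In particular, if they are conjugate in $\Z G$ then they are locally conjugate.
\end{proposition}

\begin{proof}
A subgroup $P$ of $G\times H$ fixes $x\in X_\alpha$ if and only if $g=x\alpha(h)x^{-1}$ for all $(g,h)\in P$. So $P$ has no fixed points on $X_\alpha$ or $X_\beta$ unless
\[P=\{(\varphi(h),h):h\in L\}\]
for a subgroup $L$ of $H$ and a homomorphism $\varphi:L\to G$. In that case $P\cong L$. The number of fixed points of $P$ on $X_\alpha$ is $|\Cen_G(\varphi(L))|$ if $\varphi\sim\alpha|_L$, and it is $0$ otherwise. The same holds with $\beta$ in place of $\alpha$. Therefore the numbers of fixed points agree for all $p$-hypoelementary $P$ if and only if $\alpha|_L\sim\beta|_L$ for all $p$-hypoelementary $L\le H$. The first statement now follows from Proposition~\ref{Facts}.\eqref{Conlon}, and the second from \eqref{DoubleAction}.
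\end{proof}

This already yields the positive solutions. The first part of the next corollary contains the results of Coleman and B\"achle for $p$-subgroups and cyclic subgroups of finite groups.

\begin{corollary}\label{Positive}
Let $H$ be a subgroup of $G$.
\begin{enumerate}
\item If $H$ is hypoelementary then $\Aut_{\Z G}(H)=\Aut_G(H)$. Moreover, every subgroup of $G$ which is conjugate to $H$ in $\U(\Z G)$ is conjugate to $H$ in $G$.
\item If $G$ has odd order then $\Aut_{\Z G}(H)$ has odd order.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $u\in\U(\Z G)$ with $u^{-1}Hu\le G$. By Proposition~\ref{Local}, the map $h\mapsto u^{-1}hu$ is locally conjugate to the inclusion. As $H$ is hypoelementary, it is given by conjugation with an element of $G$.

(2) Suppose that $\sigma\in\Aut_{\Z G}(H)$ has order $2$. Choose $x\in H$ with $\sigma(x)\ne x$ and put $h=x^{-1}\sigma(x)$. Then $h\ne1$ and $\sigma(h)=h^{-1}$. By Proposition~\ref{Local}, $h$ is conjugate to $h^{-1}$ in $G$. This is impossible in a group of odd order.
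\end{proof}

\section{From local to integral conjugacy in wreath products}\label{SecWreath}

This section is devoted to the following result.

\begin{theorem}\label{Rearrangement}
For all finite groups $G$ and $H$ there is an integer $n_0$ with the following property. Let $n\ge n_0$ be odd, let $\alpha_1,\dots,\alpha_n:H\to G$ be pairwise locally conjugate homomorphisms, and let $\pi$ be any permutation of $\{1,\dots,n\}$. Then
\[(\alpha_1,\dots,\alpha_n)\quad\text{and}\quad(\alpha_{\pi(1)},\dots,\alpha_{\pi(n)})\]
are conjugate in $\Z[G\wr C_n]$. If $G$ and $H$ have odd order one may take $n_0=1$.
\end{theorem}

Put $\Gamma=G\wr C_n$. Let $N_1,\dots,N_n$ be $\Z[G\times H]$-lattices. Then $N_1\otimes\dots\otimes N_n$ is a lattice for $G^n\times H$, where the $i$-th copy of $G$ acts on $N_i$ and $H$ acts diagonally. We set
\[W(N_1,\dots,N_n)=\ind_{G^n\times H}^{\Gamma\times H}(N_1\otimes\dots\otimes N_n).\]
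Conjugate modules induce isomorphic modules, so the isomorphism class of this lattice does not change when the entries are rotated. Its genus depends only on the genera of the entries. Finally, $M_{\alpha_1}\otimes\dots\otimes M_{\alpha_n}$ is $\Z[G^n]$ with $H$ acting from the right through $(\alpha_1,\dots,\alpha_n)$. Hence
\begin{equation}\label{Induced}
W(M_{\alpha_1},\dots,M_{\alpha_n})\cong M_{(\alpha_1,\dots,\alpha_n)}.
\end{equation}

We first prove that the two lattices relevant to Theorem~\ref{Rearrangement} are stably isomorphic. The argument is modelled on Steinitz's isomorphism $I\oplus J\cong R\oplus IJ$ for non-zero ideals of a Dedekind domain $R$.

\begin{lemma}\label{Stable}
Let $N_1,\dots,N_n$ be $\Z[G\times H]$-lattices in the same genus and let $\pi$ be a permutation of $\{1,\dots,n\}$. Then
\[W(N_1,\dots,N_n)\oplus X\cong W(N_{\pi(1)},\dots,N_{\pi(n)})\oplus X\]
for some direct sum $X$ of lattices in the genus of $W(N_1,\dots,N_n)$.
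\end{lemma}

\begin{proof}
Let $\mathcal G$ be the genus of the $N_i$. All the lattices $W(P_1,\dots,P_n)$ with $P_i\in\mathcal G$ lie in one genus $\mathcal G'$. Let $w(P_1,\dots,P_n)$ denote the class of $W(P_1,\dots,P_n)$ in the Grothendieck group of the monoid of finite direct sums of lattices in $\mathcal G'$. We have to show that $w$ is a symmetric function.

\emph{Claim}: For $P,P',Q,Q'\in\mathcal G$ there is an isomorphism of $\Z[G\times G\times H]$-lattices
\[(P\otimes Q)\oplus(P'\otimes Q')\cong(P\otimes Q')\oplus(P'\otimes Q).\]

By Proposition~\ref{Facts}.\eqref{Roiter} there are injective homomorphisms $f:P'\to P$ and $g:Q'\to Q$ whose cokernels are finite of coprime orders. Consider the complex
\[0\longrightarrow P'\otimes Q'\xrightarrow{\ \varphi\ }(P\otimes Q')\oplus(P'\otimes Q)\xrightarrow{\ \psi\ }P\otimes Q\longrightarrow0,\]
where
\[\varphi(z)=\big((f\otimes1)z,\,-(1\otimes g)z\big),\qquad \psi(x,y)=(1\otimes g)x+(f\otimes1)y.\]
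After tensoring with $\Z_p$, at least one of $f$ and $g$ becomes an isomorphism, say $f$. Then $\varphi$ is injective and $(0,(f\otimes1)^{-1})$ is a section of $\psi$. If $\psi(x,y)=0$ then $(x,y)=\varphi((f\otimes1)^{-1}x)$. So the complex becomes split exact over every $\Z_p$. Hence it is exact, and its class in the finitely generated abelian group $\operatorname{Ext}^1(P\otimes Q,P'\otimes Q')$ vanishes after tensoring with every $\Z_p$. Thus this class is zero and the Claim follows.

Fix $M\in\mathcal G$. For $P\in\mathcal G$ consider the difference
\[w(P_1,\dots,P_{i-1},P,P_{i+1},\dots,P_n)-w(P_1,\dots,P_{i-1},M,P_{i+1},\dots,P_n).\]
Apply the Claim in the positions $i$ and $j\ne i$, tensor with the remaining entries and induce. This shows that the difference does not change when $P_j$ is replaced by another lattice in $\mathcal G$. So it depends only on $P$ and $i$. Taking $P_j=M$ for all $j\neq i$ and rotating, we see that it does not depend on $i$ either. Call it $\delta(P)$. Changing the entries one at a time we obtain
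\[w(P_1,\dots,P_n)=w(M,\dots,M)+\sum_{i=1}^n\delta(P_i),\]
which is symmetric in $P_1,\dots,P_n$.
\end{proof}

It remains to cancel $X$.

\begin{lemma}\label{Eichler}
There is $n_0$, depending only on $G$ and $H$, such that $M_{\boldsymbol\alpha}$ is an Eichler lattice whenever $n\ge n_0$ is odd and $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_n):H\to\Gamma$ has pairwise locally conjugate entries. If $G$ and $H$ have odd order one may take $n_0=1$.
\end{lemma}

\begin{proof}
Suppose that $\End_{\Q[\Gamma\times H]}(\Q\otimes M_{\boldsymbol\alpha})$ has a totally definite quaternion algebra as a simple component. This component corresponds to a simple summand of $\Q\otimes M_{\boldsymbol\alpha}$ of multiplicity one. The complex constituents of that summand are real-valued and have Schur index $2$, so they occur in $\C\otimes M_{\boldsymbol\alpha}$ with multiplicity exactly $2$.

If $G$, $H$ and $n$ are odd this is impossible, because the only real-valued irreducible character of a group of odd order is the trivial one.

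In general, the character of $M_{\boldsymbol\alpha}$ is
\[(x,h)\longmapsto\sum_{\chi\in\operatorname{Irr}(\Gamma)}\chi(x)\,\overline{\chi(\boldsymbol\alpha(h))}.\]
So it suffices to prove the following for large odd $n$: if $\chi\in\operatorname{Irr}(\Gamma)$, then no irreducible character of $H$ has multiplicity $2$ in $\chi\boldsymbol\alpha$.

Let $\chi_1\times\dots\times\chi_n$ be an irreducible constituent of the restriction of $\chi$ to $G^n$, and let $d$ be the number of its $\Gamma$-conjugates. These conjugates are its rotations, so $d$ divides $n$. We have $\chi_i\alpha_j=\chi_i\alpha_1$ for all $i$ and $j$. Hence Clifford's theorem gives
\[\chi\boldsymbol\alpha=md\prod_{i=1}^n\chi_i\alpha_1\]
for some positive integer $m$. If $d>1$ then $d\ge3$, since $n$ is odd, and no multiplicity equals $2$.

Assume that $d=1$, so that all the $\chi_i$ are equal. If they are linear then $\chi$ is linear, because $\Gamma/G^n$ is cyclic. Otherwise $\chi\boldsymbol\alpha=m\theta^n$, where $\theta=\chi_1\alpha_1$ is a character of $H$ of degree $a\ge2$. Let $Z=\{h\in H:|\theta(h)|=a\}$. This is a subgroup of $H$, and $\theta|_Z=a\lambda$ with $\lambda$ linear. Choose $0\le b<a$ such that $|\theta(h)|\le b$ for all $h\notin Z$. An irreducible constituent $\eta$ of $\theta^n$ satisfies $\eta|_Z=\eta(1)\lambda^n$. Separating $Z$ from its complement in the inner product, we get
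\[\langle\theta^n,\eta\rangle\ge\eta(1)\left(\frac{|Z|}{|H|}\,a^n-b^n\right).\]
This is at least $3$ for large $n$. The groups $G$ and $H$ give rise to only finitely many characters $\theta$, so a single $n_0$ works for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rearrangement}]
Take $n_0$ as in Lemma~\ref{Eichler}. Write $\boldsymbol\alpha$ and $\boldsymbol\beta$ for the two families in the statement. By Proposition~\ref{Local}, the lattices $M_{\alpha_i}$ are in the same genus. By \eqref{Induced} and Lemma~\ref{Stable} we have $M_{\boldsymbol\alpha}\oplus X\cong M_{\boldsymbol\beta}\oplus X$, where $X$ is a direct sum of lattices in the genus of $M_{\boldsymbol\alpha}$. Lemma~\ref{Eichler} and Proposition~\ref{Facts}.\eqref{Jacobinski} give $M_{\boldsymbol\alpha}\cong M_{\boldsymbol\beta}$. We conclude by \eqref{DoubleAction}.
\end{proof}

\section{Constructing counterexamples}\label{SecConstruction}

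\subsection{General construction}

We proceed in three steps. First we find two homomorphisms from $H$ which are conjugate on every proper subgroup but not on $H$. Then we use Theorem~\ref{Rearrangement} to obtain a pair which is conjugate by a unit. Finally we use this pair to prescribe the automorphisms induced on $H$.

\begin{lemma}\label{Pair}
Let $H$ be a non-trivial finite group. There are a finite group $K$, a homomorphism $\rho:K\to H$ and two homomorphisms $\varepsilon^+,\varepsilon^-:H\to K$ such that:
\begin{enumerate}
\item $\rho\varepsilon^+=\rho\varepsilon^-$ is the identity of $H$;
\item $\ker\rho$ is metabelian and every prime dividing its order divides $|H|$;
\item $\varepsilon^+|_L\sim\varepsilon^-|_L$ for every proper subgroup $L$ of $H$;
\item $\varepsilon^+\not\sim\varepsilon^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_k$ be the maximal subgroups of $H$. For each $j$ choose a prime $p_j$ dividing $[H:L_j]$, and let $V_j$ be the kernel of the augmentation map $\F_{p_j}[H/L_j]\to\F_{p_j}$. The map
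\[\xi_j:H\to V_j,\qquad \xi_j(h)=hL_j-L_j,\]
is a cocycle which vanishes on $L_j$. It is not a coboundary. Indeed, if $\xi_j(h)=hv-v$ for all $h$ and some $v\in V_j$, then $L_j-v$ is an $H$-invariant element of augmentation $1$. But the invariant elements are the multiples of the sum of all cosets, and this sum has augmentation $0$ in $\F_{p_j}$.

Let $C=\GEN{c}$ be a cyclic group whose order is a prime divisor of $|H|$, and put
\[V=\bigoplus_{j=1}^k V_j\otimes_{\F_{p_j}}\F_{p_j}C.\]
The group $H\times C^k$ acts on $V$. Here $H$ acts on the factors $V_j$, and the $j$-th copy of $C$ acts by multiplication on the factor $\F_{p_j}C$ of the $j$-th summand. We tie the $k$ copies of $C$ together by setting
\[D=\{(c_1,\dots,c_k)\in C^k:c_1\cdots c_k=1\}\quad\text{and}\quad K=V\rtimes(H\times D).\]
Let $\rho$ be the projection onto $H$. Its kernel is $V\rtimes D$, so (2) holds.

For $\mathbf c=(c_1,\dots,c_k)\in C^k$ define a cocycle $\xi_{\mathbf c}:H\to V$ and a homomorphism $\varepsilon_{\mathbf c}:H\to V\rtimes H\le K$ by
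\[\xi_{\mathbf c}(h)=\sum_{j=1}^k\xi_j(h)\otimes c_j,\qquad \varepsilon_{\mathbf c}(h)=(\xi_{\mathbf c}(h),h).\]
As an $H$-module, $V_j\otimes\F_{p_j}C$ is a direct sum of copies of $V_j$ indexed by $C$. Since no $\xi_j$ is a coboundary, the classes of the $\xi_{\mathbf c}$ in $\mathrm H^1(H,V)$ are pairwise different. We claim that
\begin{equation}\label{Product}
\varepsilon_{\mathbf c}\sim\varepsilon_{\mathbf c'}\iff c_1\cdots c_k=c_1'\cdots c_k'.
\end{equation}
For $d\in D$ we have $d\,\varepsilon_{\mathbf c}(h)\,d^{-1}=\varepsilon_{d\mathbf c}(h)$, which gives the implication from right to left. Conversely, suppose that $x\in K$ satisfies $x\,\varepsilon_{\mathbf c}(h)\,x^{-1}=\varepsilon_{\mathbf c'}(h)$ for all $h\in H$. Then $\rho(x)$ is central in $H$, so $\varepsilon_{\mathbf c}(\rho(x))$ centralizes $\varepsilon_{\mathbf c}(H)$. Replacing $x$ by $x\,\varepsilon_{\mathbf c}(\rho(x))^{-1}$, we may assume that $x=vd$ with $v\in V$ and $d\in D$. Conjugation by $v$ changes a cocycle by a coboundary. Hence $\xi_{d\mathbf c}$ and $\xi_{\mathbf c'}$ are cohomologous, and so $d\mathbf c=\mathbf c'$. This proves \eqref{Product}.

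Put $\varepsilon^+=\varepsilon_{(1,\dots,1)}$ and $\varepsilon^-=\varepsilon_{(c,1,\dots,1)}$. Then (1) is clear and (4) follows from \eqref{Product}. Let $\mathbf c_j$ have entry $c$ in position $j$ and entry $1$ elsewhere. By \eqref{Product} we have $\varepsilon^-\sim\varepsilon_{\mathbf c_j}$. Since $\xi_j$ vanishes on $L_j$, the maps $\varepsilon_{\mathbf c_j}$ and $\varepsilon^+$ agree on $L_j$. Every proper subgroup lies in some $L_j$, so (3) holds.
\end{proof}

\begin{proposition}\label{IntegralPair}
Let $H$ be a finite group which is not hypoelementary. There are a finite group $E$ and two embeddings $\gamma^+,\gamma^-:H\to E$ such that:
\begin{enumerate}
\item\label{PairUnit} $\gamma^+$ and $\gamma^-$ are conjugate in $\Z E$;
\item\label{PairRigid} if $s,s'\in\{+,-\}$, $\tau\in\Aut(H)$ and $\gamma^s\sim\gamma^{s'}\tau$, then $s=s'$ and $\tau\in\Inn(H)$.
\end{enumerate}
If $H$ is solvable then so is $E$, and if $H$ has odd order then so has $E$.
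\end{proposition}

\begin{proof}
Take $K$, $\rho$ and $\varepsilon^\pm$ from Lemma~\ref{Pair}. All hypoelementary subgroups of $H$ are proper, so $\varepsilon^+$ and $\varepsilon^-$ are locally conjugate. Let $n\ge5$ be an odd integer large enough for Theorem~\ref{Rearrangement} to apply to $K$ and $H$. If $H$ has odd order then $n=5$ will do. Put $E=K\wr C_n$ and
\[\gamma^+=(\varepsilon^+,\varepsilon^+,\varepsilon^-,\varepsilon^-,\dots,\varepsilon^-),\qquad
\gamma^-=(\varepsilon^+,\varepsilon^-,\varepsilon^+,\varepsilon^-,\dots,\varepsilon^-).\]
These families differ by a permutation of their entries, so (1) follows from Theorem~\ref{Rearrangement}.

The two entries $\varepsilon^+$ are cyclically adjacent in $\gamma^+$ but not in $\gamma^-$. As $\varepsilon^+\not\sim\varepsilon^-$, Lemma~\ref{Tuples}.\eqref{TuplesGroup} gives $\gamma^+\not\sim\gamma^-$. Now suppose that $\gamma^s\sim\gamma^{s'}\tau$. By the same lemma, one of $\varepsilon^\pm$ is conjugate in $K$ to one of $\varepsilon^\pm\tau$. Applying $\rho$, we see that $\tau$ is inner. Hence $\gamma^s\sim\gamma^{s'}\tau\sim\gamma^{s'}$, and so $s=s'$.

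The last sentence of the statement follows from Lemma~\ref{Pair}.(2), since $n$ is odd.
\end{proof}

Two embeddings of $H$ have conjugate images exactly when they are conjugate up to an automorphism of $H$. Therefore $\gamma^+(H)$ and $\gamma^-(H)$ are not conjugate in $E$. Together with Corollary~\ref{Positive} this proves the following.

\begin{corollary}\label{Subgroups}
A finite group $H$ is hypoelementary if and only if, for every finite group $G$, any two subgroups of $G$ which are isomorphic to $H$ and conjugate in $\U(\Z G)$ are conjugate in $G$.
\end{corollary}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{Realization}]
Take $E$ and $\gamma^\pm$ from Proposition~\ref{IntegralPair}. Let $G=E\wr B$, where the coordinates are indexed by $B$ and are permuted by right multiplications. The assertions on solvability and odd order are then clear. For $\tau\in B$ put $s(\tau)=+$ if $\tau\in A$ and $s(\tau)=-$ otherwise. Embed $H$ in $G$ by means of
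\[\iota=\big(\gamma^{s(\tau)}\tau\big)_{\tau\in B}.\]

Let $\sigma\in B$. The entry of $\iota\sigma$ in position $\tau$ and the entry of $\iota$ in position $\tau\sigma$ are
\[\gamma^{s(\tau)}\tau\sigma\quad\text{and}\quad\gamma^{s(\tau\sigma)}\tau\sigma,\]
respectively. They are conjugate in $\Z E$ by Proposition~\ref{IntegralPair}.\eqref{PairUnit}. Hence $\sigma\in\Aut_{\Z G}(H)$ by Lemma~\ref{Tuples}.\eqref{TuplesRing}. If $\sigma\in A$ then $s(\tau\sigma)=s(\tau)$ for all $\tau$. The two entries are then equal, so $\sigma\in\Aut_G(H)$.

Conversely, let $\sigma\in\Aut_G(H)$. The entry of $\iota\sigma$ in position $1$ is $\gamma^+\sigma$. By Lemma~\ref{Tuples}.\eqref{TuplesGroup} there is $\tau\in B$ with $\gamma^+\sigma\sim\gamma^{s(\tau)}\tau$, that is, $\gamma^+\sim\gamma^{s(\tau)}\tau\sigma^{-1}$. Proposition~\ref{IntegralPair}.\eqref{PairRigid} gives $\tau\in A$ and $\tau\sigma^{-1}\in\Inn(H)\le A$. Thus $\sigma\in A$.
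\end{proof}

\begin{proof}[Proof of Theorem~\ref{Classification}]
If $H$ is hypoelementary, the solution is always positive by Corollary~\ref{Positive}. The same holds if $\Out(H)=1$, because
\[\Inn(H)\le\Aut_G(H)\le\Aut_{\Z G}(H)\le\Aut(H).\]
If $G$ has odd order and $\Out(H)$ is a $2$-group, then $\Aut_{\Z G}(H)=\Inn(H)$ by Corollary~\ref{Positive}.(2), and again the solution is positive.

Suppose now that $H$ is not hypoelementary and that $\sigma\in\Aut(H)$ has prime order $r$ modulo $\Inn(H)$. Apply Theorem~\ref{Realization} with $A=\Inn(H)$ and $B=\Inn(H)\GEN{\sigma}$. We obtain a group $G$ in which the solution is negative. If $H$ is solvable then so are $B$ and $G$. If $|H|$ and $r$ are odd then $B$ and $G$ have odd order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Nilpotent}]
A nilpotent group is hypoelementary if and only if it has at most one non-cyclic Sylow subgroup. If a Sylow $p$-subgroup $P$ of $H$ is not cyclic, then $p$ divides $|\Out(P)|$. This is elementary for abelian $P$ and is a theorem of Gasch\"utz otherwise \cite[III.19.1]{Hup67}. As $\Out(P)$ is a direct factor of $\Out(H)$, the result follows from Theorem~\ref{Classification}.
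\end{proof}

\subsection{Concrete counterexamples}

For groups of odd order Theorem~\ref{Rearrangement} holds for every odd $n$, so the counterexamples can be written down. The following one uses a single wreath product. Its base is built from a pullback of semilinear groups over two finite fields, along the lines of \cite[Section~5.1]{MdR17}.

\begin{example}\label{OddExample}
There is a group $G_0$ of order $3^4\cdot5^3\cdot13\cdot31$ such that the Subgroup Normalizer Problem has a negative solution in $G_0\wr C_9$ for a subnormal subgroup isomorphic to $C_{15}\times C_{15}\times C_{15}$.
\end{example}

\begin{proof}
For $p\in\{3,5\}$ let $\phi_p$ be the Frobenius automorphism of $\F_{p^3}$. Let $S_p$ be the group of multiplications by the elements $x^{p-1}$ with $x\in\F_{p^3}^\times$. It has order $p^2+p+1$ and is normalized by $\phi_p$. Let $N$ be the additive group of $\F_{27}\times\F_{125}$ and put
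\[A=(S_3\times S_5)\rtimes\GEN{(\phi_3,\phi_5)}\le\Aut(N),\qquad G_0=N\rtimes A.\]
(In this proof $S_3$ and $S_5$ are thus cyclic of orders $13$ and $31$.) The group $A$ is the pullback of $S_3\GEN{\phi_3}$ and $S_5\GEN{\phi_5}$ over $C_3$, and $G_0$ has the stated order. We have $\Aut_{G_0}(N)=A$. The automorphism $\sigma=(\phi_3,1)$ of $N$ has order $3$ and does not belong to $A$.

A hypoelementary subgroup of $N$ has a cyclic Sylow $3$-subgroup or a cyclic Sylow $5$-subgroup. So it is contained in $\F_3x\times\F_{125}$ or in $\F_{27}\times\F_5y$ for some non-zero $x$ or $y$. On the first of these groups $\sigma$ agrees with multiplication by $(x^2,1)$. On the second it agrees with
\[(a,b)\longmapsto\big(\phi_3(a),\,y^{-4}\phi_5(b)\big).\]
Both maps belong to $A$. Thus, if $\iota:N\to G_0$ is the inclusion, then $\iota$ and $\iota\sigma$ are locally conjugate. Composing with $\sigma$, we see that $\iota$, $\iota\sigma$ and $\iota\sigma^2$ are pairwise locally conjugate. No two of them are conjugate in $G_0$.

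Let $f=(0,0,0,1,1,2,1,2,2)$, with entries in $\Z/3\Z$. Embed $N$ in $G=G_0\wr C_9$ by means of $\boldsymbol\alpha=(\iota\sigma^{f_i})_{i=1}^9$. The image lies in the abelian normal subgroup $N^9$, so it is subnormal. The family $\boldsymbol\alpha\sigma$ corresponds to
\[f+1=(1,1,1,2,2,0,2,0,0).\]
Each residue occurs three times in $f$, so $f+1$ is a permutation of $f$. By Theorem~\ref{Rearrangement}, $\sigma$ is induced by a unit of $\Z G$. On the other hand, $f+1$ has three cyclically consecutive entries equal to $1$ and $f$ does not. By Lemma~\ref{Tuples}.\eqref{TuplesGroup}, $\sigma$ is not induced by an element of $G$.
\end{proof}

Negative solutions also occur in simple groups.

\begin{corollary}\label{Symmetric}
For all sufficiently large $m$, the alternating group of degree $m$ has an abelian subgroup for which the Subgroup Normalizer Problem has a negative solution, both in the alternating and in the symmetric group of degree $m$.
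\end{corollary}

\begin{proof}
Apply Proposition~\ref{IntegralPair} to $H=C_6\times C_6$. Put $H^\pm=\gamma^\pm(H)$ and let $u\in\U(\Z E)$ conjugate $\gamma^+$ to $\gamma^-$. Let $X$ be the disjoint union of two copies of the $E$-set $E/H^+$ and two copies of the regular $E$-set. Then $|X|$ is even and $E$ acts faithfully on $X$ by even permutations. The group $H^+$ has fixed points on $X$. The group $H^-$ has none, because it is not conjugate to $H^+$ in $E$.

The group $E\wr C_2$ acts faithfully by even permutations on two disjoint copies of $X$. Adding fixed points, we regard it as a subgroup of the alternating group of any degree $m\ge2|X|$. Let $t$ be the generator of $C_2$. The unit $(u\otimes u^{-1})t$ normalizes $H^+\times H^-$ and interchanges the subgroups $H^+\times1$ and $1\times H^-$. These two subgroups have different numbers of fixed points, so no permutation conjugates one to the other.
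\end{proof}

\begin{remark}
In the negative solutions of odd order constructed here the subgroup $H$ is spread over the coordinates of a wreath product, and it is not normal. We do not know whether the Subgroup Normalizer Problem has a positive solution for all normal subgroups of groups of odd order. Krempa's theorem is the case $H=G$ of this question, and Example~\ref{OddExample} shows that the answer is negative for subnormal subgroups.
\end{remark}

\end{document}
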